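\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\p}{{\partial}}

\title[Uniqueness of holomorphic $\C^*$-actions]{On the uniqueness of holomorphic $\C^*$-actions on affine surfaces}
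\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 32M05, 32M17.\\
\mbox{\hspace{11pt}}{\it Key words}: $\C^*$-action, affine surface, Stein surface, Makar-Limanov invariant}

\begin{document}

\begin{abstract}
Let $V$ be a non-toric normal affine $\C^*$-surface with a nontrivial Makar-Limanov invariant. Flenner and Zaidenberg proved that its algebraic $\C^*$-action is unique up to conjugation and inversion. We show that this action stays unique among all {\em holomorphic} actions unless $V$ belongs to an explicit family of rational surfaces. For smooth $V$ the answer is complete: uniqueness fails if and only if $V$ lies in this family and has at least three special fibers, and then there is a continuum of conjugacy classes. The exceptions form continuous families of smooth rational affine surfaces that are biholomorphic but not isomorphic.
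\end{abstract}

\maketitle

\section{Introduction}

The conjugacy problem for algebraic $\C^*$-actions on affine surfaces goes back to Gutwirth's linearization theorem for the plane \cite{Gut}. Extending a result of Bertin \cite{Be}, Flenner and Zaidenberg \cite[Theorem 3.3]{FZ3} proved the following. Let $V$ be a normal affine surface other than $\C^{*2}$ and $\A^1\times\C^*$. If the ring $\ML(V)$ of common invariants of the algebraic $\C_+$-actions is different from $\C$, then any two effective algebraic $\C^*$-actions on $V$ are conjugate up to inversion. Surfaces with $\ML(V)=\C$ were studied by Flenner, Kaliman and Zaidenberg \cite{FKZ1, FKZ2}, who settled the smooth case. For extensions to rigid and semirigid varieties of any dimension see \cite{AG, PR, Pe}.

These results concern algebraic actions. Holomorphic $\C^*$-actions on $\C^2$ are linearizable by a theorem of Suzuki \cite{Suz}, whereas on $\C^n$, $n\ge 5$, there are continuous families of non-conjugate ones \cite{DK, KL}. In this paper we ask whether the theorem of Flenner and Zaidenberg holds for holomorphic actions. Their proof relies on the highest and the lowest homogeneous component of a derivation, and Bertin's relies on birational maps between completions. A transcendental action provides neither.

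Our answer is Theorem \ref{main}. Under the hypotheses above, every effective holomorphic $\C^*$-action on a $\C^*$-surface $V$ is conjugate to the algebraic one or to its inverse, unless $V$ is {\em exceptional}. In terms of the Dolgachev-Pinkham-Demazure (DPD) presentation, this means that $V=\Spec \C[z][D_+,D_-]$ where, up to interchanging $D_+$ and $D_-$, the fractional part $\{D_-\}$ has the form $\frac12[b_1]+\frac12[b_2]$, and $\{D_+\}$ either is another divisor of this form or is supported in at most one point.

The exceptions do occur. For instance, the normalizations of the surfaces
$$
x^2y=z(z-p)(z-1)^2,\qquad p\in\C\setminus\{0,1\},
$$
are smooth, and each of them is isomorphic to only finitely many others. We show that they are all biholomorphic. Hence each carries a continuum of non-conjugate holomorphic $\C^*$-actions, although its algebraic action is unique. Corollary \ref{smooth} determines all smooth surfaces for which this happens. For singular exceptional surfaces our answer is only partial, see Remark \ref{open}.

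The proof has three parts. In Section 3 we use a Green function at infinity to show that, on most surfaces, the weights of a complete holomorphic vector field all have the same sign. This replaces the corresponding step of \cite{FZ3}. In Section 4 we treat two series of surfaces where both signs occur, and recover the DPD-presentation from the periods of a volume form. There we produce special Lagrangian tori by viewing them as pseudoholomorphic curves, as Collins, Jacob and Lin \cite{CJL} do for Ricci-flat metrics. Section 5 deals with the exceptional surfaces. It combines a transcendental change of coordinates, of the kind used by Freudenburg and Moser-Jauslin \cite{FM}, with a Riccati flow. Such flows are prominent in the work of Kaliman, Kutzschebauch and Leuenberger \cite{KKL} on complete algebraic vector fields. The outcome, that a point of the DPD-presentation can be moved freely, resembles what happens algebraically for the special Gizatullin surfaces of \cite{FKZ2}.

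\section{Preliminaries}

\begin{sit}\label{conv}
A {\em $\C^*$-surface} is a normal affine surface $V=\Spec A$ over $\C$ with an effective algebraic action $\Lambda=(\Lambda_s)_{s\in\C^*}$. We write $A=\bigoplus A_k$ for the corresponding grading and $\cO(V)$ for the algebra of {\em holomorphic} functions. A function $f$ has weight $k$ if $f\circ\Lambda_s=s^kf$. Every $f\in\cO(V)$ is a locally uniformly convergent sum of functions $f_k$ of weight $k\in\Z$. We consider the closed subspaces
$$
\cF_k=\{f\in\cO(V) : f_j=0\ \mbox{ for all } j<k\}.
$$
Two effective holomorphic $\C^*$-actions are {\em equivalent} if, possibly after inverting one of them, they are conjugate by a biholomorphism.
\end{sit}

\begin{sit}\label{dpd}
We recall some facts from \cite[Sections 3, 4]{FZ1}. Up to inversion there are three types of $\C^*$-surfaces. In the {\em elliptic} case $A_0=\C$ and $A_k=0$ for $k<0$; the unique fixed point is the only possible singularity. Otherwise $C=\Spec A_0$ is a smooth curve, and we let $\pi:V\to C$ be the quotient map.

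In the {\em parabolic} case
$$
A=A_0[D_+]=\bigoplus_{k\ge0}H^0(C,\lfloor kD_+\rfloor)u^k
$$
for a $\Q$-divisor $D_+$. The general fiber of $\pi$ is $\A^1$, and the fixed points form a section. If $m_+(b)$ denotes the denominator of $D_+(b)$, the fiber over $b$ has multiplicity $m_+(b)$ and its fixed point is a cyclic quotient singularity of order $m_+(b)$.

In the {\em hyperbolic} case $A=A_0[D_+,D_-]$ has in addition the summands $H^0(C,\lfloor kD_-\rfloor)u^{-k}$, $k>0$, and
$$
\Delta:=-D_+-D_-\ge0 .
$$
Let $m_\pm(b)$ be the denominator of $D_\pm(b)$. If $\Delta(b)=0$, the fiber over $b$ is a single orbit, of multiplicity $m_+(b)=m_-(b)$. If $\Delta(b)>0$, it consists of two orbits $O_b^\pm$ of multiplicities $m_\pm(b)$ and a fixed point. This point is a cyclic quotient singularity of order $m_+(b)m_-(b)\Delta(b)$. When it is smooth, its tangent weights are $m_+(b)$ and $-m_-(b)$, and they determine $\{D_+(b)\}$ and $\Delta(b)$. The order of vanishing along $O_b^-$ is
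\begin{equation}\label{val}
\nu_b\Big(\sum f_ku^k\Big)=m_-(b)\min_k\big(\ord_bf_k-kD_-(b)\big).
\end{equation}
We call $b$ {\em special} if $\Delta(b)>0$ or $m_+(b)>1$. Let $V_\pm$ be the parabolic surfaces $\Spec\bigoplus_{k\ge0}A_{\pm k}$, with fixed curves $C_\pm\cong C$. The morphism $V\to V_+$ contracts $\bar O_b^-$ to the point $b\in C_+$ and identifies the complement of these curves with $V_+\setminus C_+$. The same holds with the signs reversed.

The holomorphic functions of weight $\pm k$ are the $fu^{\pm k}$ with $f$ meromorphic on $C$ and $\dv f+kD_\pm\ge0$. So an equivariant biholomorphism induces an isomorphism of the base curves that respects $\{D_+\}$ and $\Delta$. Conversely, if $C$ is rational, these data determine $V$ up to an equivariant algebraic isomorphism.
\end{sit}

\begin{sit}\label{top}
The orbifolds $(C,m_\pm)$ have Euler characteristics
$$
\chi_\pm=\chi(C)-\sum_{b\in C}\big(1-1/m_\pm(b)\big).
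$$
We have $\chi_+>0$ if and only if $C\cong\A^1$ and $\{D_+\}$ is supported in at most one point. We have $\chi_+=0$ if and only if either $C\cong\C^*$ and $\{D_+\}=0$, or $C\cong\A^1$ and $\{D_+\}=\frac12[b_1]+\frac12[b_2]$ with $b_1\neq b_2$. In all these cases $V_+\setminus C_+$ is covered by $\C^2$.

For a hyperbolic surface, $\chi(V)$ is the number of fixed points. As for any fibration with connected general fiber, there is an exact sequence
\begin{equation}\label{pi1}
\Z\to\pi_1(V_\reg)\to\pi_1^{\rm orb}\big(C,\gcd(m_+,m_-)\big)\to1,
\end{equation}
where $\Z$ is the fundamental group of a general orbit. If $V$ has a fixed point, the image of $\Z$ lies in the image of the local fundamental group at this point. So it is finite, and it is trivial if the point is smooth.
\end{sit}

The next lemma is a version of the classical linearization of a contracting action.

\begin{lem}\label{lin}
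Let $V=\Spec A$ be an elliptic or parabolic $\C^*$-surface with fixed point set $Z$, and let $\Lambda'$ be an effective holomorphic action that preserves every $\cF_k$. In the elliptic case assume that $V$ is non-toric, and in the parabolic case that $\Lambda'$ fixes $Z$ pointwise. Put $\varphi_s=\Lambda_s^{-1}\Lambda'_s$, after inverting $\Lambda'$ if necessary. Then $(s,x)\mapsto(s,\varphi_s(x))$ extends to a biholomorphism of $\C\times V$, and
$$
\varphi_0|Z={\rm id},\qquad\varphi_0\Lambda'_s=\Lambda_s\varphi_0 .
$$
\end{lem}

\begin{proof}
The action $\Lambda'$ induces an action on the algebra $\bigoplus\cF_k/\cF_{k+1}$. We claim that it is given in degree $k$ by $s^{ck}$, for an integer $c$. In the elliptic case this algebra is $A$, and otherwise the two actions would generate a $2$-torus. In the parabolic case the induced action is linear over $\cO(C)$, and each summand is the module of sections of a line bundle. So it is given in degree $k$ by a character, which depends additively on $k$.

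Consequently a nonzero function of $\Lambda'$-weight $j$ lies in $\cF_k\setminus\cF_{k+1}$ with $j=ck$. Since $\Lambda'$ is effective, $c=\pm1$, and we may assume $c=1$. The two actions then define the same filtration. Thus $a\in A_k$ has a $\Lambda'$-expansion $\sum_{j\ge k}a'_j$, and
$$
a\circ\varphi_s=\sum_{j\ge k}s^{j-k}a'_j .
$$
Hence $\varphi_s$ extends holomorphically to $s=0$, and $\varphi_0$ intertwines the actions. As $a\circ\varphi_0\equiv a \bmod\cF_{k+1}$, the map $\varphi_0$ fixes each point of $Z$ and has a unipotent differential there. So it is locally biholomorphic along $Z$. Under either action every point tends to a point of $Z$ as $s\to0$. By equivariance $\varphi_0$ is surjective. It is also injective, because two points with the same image have the same $\Lambda'$-limit and can be moved together into a neighborhood on which $\varphi_0$ is injective. Finally, a bijective holomorphic self-map of the normal space $\C\times V$ is biholomorphic.
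\end{proof}

\begin{lem}\label{model}
Let $V$ be a parabolic or hyperbolic $\C^*$-surface with $\chi_+\ge0$, and let $\Lambda'$ be an effective holomorphic action on $V$. Then $(V,\Lambda')$ is equivariantly biholomorphic to a $\C^*$-surface $V'$.
\end{lem}

We call $V'$ a {\em model} of $\Lambda'$.

\begin{proof}
In this proof orbits and weights refer to $\Lambda'$. By Snow's theorem \cite{Sn} there is a normal Stein quotient $\pi':V\to C'$, every fiber is an affine algebraic $\C^*$-variety with a unique closed orbit, and the slice theorem holds. So we are done if $C'$ is a point. Otherwise $C'\cong\C$ or $\C^*$, since $V$ is dominated by $\C^2$.

By the slice theorem a fiber of $\pi'$ is a reduced orbit closure unless it contains a singular point, an isolated fixed point, or a closed orbit with a finite stabilizer of order $m>1$. In the last case it has multiplicity $m$. We claim that there are only finitely many such fibers. Any $r$ isolated fixed points are isolated for a subgroup of large prime order $\ell$. Smith's inequality gives $r\le\dim H^*(V,\Z/\ell)$, which is bounded independently of $\ell$. Any $r$ multiple fibers of the last kind yield a surjection of $\pi_1(V)$ onto a free product of $r$ nontrivial cyclic groups. So here $r$ is bounded by Grushko's theorem.

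An invariant meromorphic function is constant on the general fibers and so comes from $C'$. As the action is effective, there is a meromorphic function $u$ of weight $1$. For a component $E$ of the fiber over $b$ put $r_E=\ord_Eu/\ord_E(\pi'-b)$, and let
$$
D'_+(b)=\min_E r_E,\qquad D'_-(b)=-\max_E r_E .
$$
Multiplying $u$ by a meromorphic function on $C'$, we can make the supports of $D'_\pm$ finite. By normality, the holomorphic functions of weight $\pm k$ are the $fu^{\pm k}$ with $\dv f+kD'_\pm\ge0$, except that a curve of fixed points excludes one of the two signs. Let $V'$ be the corresponding hyperbolic or parabolic surface. We obtain an equivariant holomorphic map $V\to V'$ over $C'$ which is bijective on the functions of each weight. It is therefore injective, and hence an open embedding. A closed orbit of $V$ is either a point or carries nonvanishing global functions of both positive and negative weight. So its image is closed. Thus the image of $V$ is open, invariant and contains all closed orbits, which means that it equals $V'$.
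\end{proof}

\section{Main theorem}

\begin{sit}\label{hyp}
The only affine toric surfaces with $\ML(V)\ne\C$ are $\C^{*2}$ and $\A^1\times\C^*$. So the hypothesis of \cite[Theorem 3.3]{FZ3} says that $V$ is non-toric and $\ML(V)\ne\C$. By \cite[Theorem 4.5]{FZ2}, a hyperbolic surface with $\Delta\ne0$ has $\ML(V)=\C$ if and only if $\chi_+,\chi_->0$. If $\Delta=0$ and $\chi_+>0$, then $V\cong\A^1\times\C^*$.
\end{sit}

\begin{defi}
A hyperbolic $\C^*$-surface with $\min(\chi_+,\chi_-)=0$ is called {\em balanced} if the functions $m_+$ and $m_-$ coincide, and {\em exceptional} otherwise. For an exceptional surface, a point $p\in C\cong\A^1$ is called {\em mobile} if, up to interchanging $D_+$ and $D_-$,
$$
\chi_-=0,\qquad m_+(p)=1,\qquad m_-(p)=2,\qquad\Delta(p)=1/2 .
$$
\end{defi}

Given the first three conditions, the last one says that the fixed point over $p$ is smooth. Hence every smooth exceptional surface has a mobile point.

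\begin{thm}\label{main}
Let $V$ be a non-toric $\C^*$-surface with $\ML(V)\ne\C$.
\begin{enumerate}[\indent\em (a)]
\item If $V$ is not exceptional, then every effective holomorphic $\C^*$-action on $V$ is conjugate by a biholomorphism to $\Lambda$ or to $\Lambda^{-1}$.
\item The same holds if $V$ is exceptional and smooth and has only two special points.
\item If $V$ is exceptional and has at least three special points, one of which is mobile, then $V$ carries a continuum of pairwise non-equivalent holomorphic $\C^*$-actions.
\end{enumerate}
\end{thm}

\begin{cor}\label{smooth}
A smooth non-toric $\C^*$-surface $V$ with $\ML(V)\ne\C$ admits two non-equivalent effective holomorphic $\C^*$-actions if and only if it is exceptional and has at least three special points. In this case it admits a continuum of them.
\end{cor}

The proof of the theorem is completed in Section 5. For most surfaces it rests on the following lemma.

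\begin{lem}\label{key}
Let $V$ be hyperbolic with $\chi_-<0$. Then every holomorphic action $(g_t)_{t\in\C}$ of $\C_+$ on $V$ preserves $\cF_k$ for all $k\ge0$.
\end{lem}

\begin{proof}
Removing small punctured discs around the ends of $C$, we get a compact surface $B$ with real analytic boundary that contains all special points in its interior. Let $\tilde B$ be the universal covering of the orbifold $(B,m_-)$. Fix a closed disc $U$ in the interior of $B$, free of special points, with center $b_0$. Let $(\tilde U,\tilde b_0)$ be a lift to $\tilde B$.

Since $\chi_-<0$, the deck group of $\tilde B$ has a nonabelian free subgroup of finite index. So the double of $\tilde B$ is a nonamenable Galois covering of a compact Riemann surface. Such a covering carries nonconstant bounded harmonic functions \cite{LS}, and hence a Green function. Symmetrizing it, we obtain a positive function $G$ on $\tilde B$ which has a logarithmic pole at $\tilde b_0$, is harmonic elsewhere, and has zero normal derivative on $\p\tilde B$. Choose $M>\max_{\p\tilde U}G$, and then a disc $U'\subseteq U$ around $b_0$ such that $G>M$ on its lift $\tilde U'\subseteq\tilde U$.

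Let $d>0$ be such that $dD_\pm$ are integral. Choose generators $x_i$ of $A_d$ and $y_j$ of $A_{-d}$ over $A_0$, and put $|y|^2=\sum|y_j|^2$. The map $(\pi,x_i,y_j)$ is finite, and the products $x_iy_j$ are bounded over $B$. Hence the set
$$
K=\pi^{-1}(B)\cap\{|y|=1\}
$$
is compact. Write $\pi^{-1}(U)=U\times\C^*$ with coordinates $(z,w)$, where $w$ has weight $1$; here $|y|$ is comparable to $|w|^{-d}$. Take $\varepsilon$ so small that $U\times\{0<|w|\le\varepsilon\}$ lies in $\{|y|>1\}$ and misses the compact set $\bigcup_{|t|\le1}g_t(K)$. For $(t,z)$ near $(0,b_0)$ consider
$$
\gamma(w)=g_t(z,w),\qquad h=\pi\circ\gamma,\qquad 0<|w|\le\varepsilon .
$$
Then $\gamma$ misses $K$ and sends the circle $|w|=\varepsilon$ into $\pi^{-1}(U')\cap\{|y|>1\}$.

\smallskip
{\em Claim.} The image of $\gamma$ lies in $\pi^{-1}(U)\cap\{|y|>1\}$.
\smallskip

Let $N$ be the component of $h^{-1}(B\setminus\p B)$ that contains the circle. As $\gamma$ misses $K$, we have $|y|>1$ on $\gamma(N)$. The set $\{y\ne0\}=V_-\setminus C_-$ is smooth, and its fiber over $b$ has multiplicity $m_-(b)$. So $h|N$ takes each value $b$ only with multiplicities divisible by $m_-(b)$. Furthermore $B\setminus\p B$ is Runge in $C$. By the maximum principle the domain $N\cup\{|w|\ge\varepsilon\}\subseteq\PP^1\setminus\{0\}$ is simply connected. Since $h$ maps the circle into $U'$, it follows that $h$ lifts to a map $\tilde h:N\to\tilde B$ sending the circle into $\tilde U'$.

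The function $v=\max(M-G\circ\tilde h,0)$ is bounded by $M$, vanishes near the circle and is harmonic where it is positive. The rest of the boundary of $N$ in the punctured disc is a locally finite union of analytic arcs. These are mapped to $\p\tilde B$, so $G\circ\tilde h$ has zero normal derivative along them. For a Lipschitz function $\theta$ vanishing near $w=0$, Green's formula gives $\int_N\nabla(\theta^2v)\cdot\nabla v=0$, whence
$$
\int_N\theta^2|\nabla v|^2\le4M^2\int|\nabla\theta|^2 .
$$
With logarithmic cut-off functions $\theta\to1$ the right hand side tends to $0$. Thus $v=0$. Hence $\tilde h(N)$ misses $\p\tilde U$, and $h(N)\subseteq U$. So $N$ is open and closed in the punctured disc, which proves the claim.

By the claim both coordinates of $g_t(z,w)$ are bounded, so they extend holomorphically across $w=0$. The second one vanishes there, because $g_t$ is proper. Now a function belongs to $\cF_k$ if and only if it is divisible by $w^k$ near $(b_0,0)$. Hence $g_t^*\cF_k\subseteq\cF_k$ for $k\ge0$ and small $t$, and by the group law for all $t$.
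\end{proof}

\begin{prop}\label{first}
Let $V$ be a $\C^*$-surface which is either non-toric and elliptic or parabolic, or hyperbolic with $\min(\chi_+,\chi_-)<0$. Then every effective holomorphic action $\Lambda'$ on $V$ is equivalent to $\Lambda$.
\end{prop}

\begin{proof}
Let $\delta$ and $\delta'$ be the generators of $\Lambda$ and $\Lambda'$.

{\em Elliptic case.} A holomorphic function of weight $k$ lies in $A_k$. So a component of $\delta'$ of negative weight is a locally nilpotent derivation of $A$. An elliptic surface with a nonzero derivation of this kind is toric \cite[Theorem 3.3]{FZ2}. Hence $\delta'$ preserves every $\cF_k$, and by Taylor's formula so does $\Lambda'$. Now Lemma \ref{lin} applies.

{\em Hyperbolic case.} We may assume that $\chi_-<0$. Since $\cF_0=\cO(V_+)$, Lemma \ref{key} shows that $\Lambda'$ descends to $V_+$ and preserves $C_+$ and all $\cF_k$. A special point of $C_+$ either lies in the image of $V$ or is singular on $V_+$. Both sets are finite and invariant, so all special points are fixed. Their complement in $C_+$ has negative Euler characteristic. Therefore $\Lambda'$ fixes $C_+$ pointwise, and Lemma \ref{lin} applies to $V_+$. For $f\in A$ the functions $f\circ\varphi_s^{\pm1}$ are holomorphic on $\C^*\times V$ and on $\C\times(V_+\setminus C_+)$. The rest of $\C\times V$ has codimension at least $2$. So $\varphi_0$ lifts to a biholomorphism of $V$, which conjugates the two actions.

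{\em Parabolic case.} Assume first that $\chi_+<0$. A biholomorphism sends a general fiber of $\pi$ to an entire curve in $V_\reg$. The projection of this curve to $C$ lifts to the universal covering of $(C,m_+)$, which is a disc, so it is constant. Thus $\Lambda'$ descends to $C$. It fixes $\supp\{D_+\}$, which is the image of the singular set, and so acts trivially on $C$. On the general fibers it acts by affine maps. After inversion we thus have $\delta'=(u-f)\p/\p u=\delta-\p$, where $f$ is meromorphic on $C$ and $\p=f\,\p/\p u$ is a holomorphic field on $V$ of weight $-1$. As $\p^{k+1}A_k=0$, this field is complete, and $\exp\p$ conjugates the two actions.

If $\chi_+\ge0$ then $C\cong\A^1$ and $\{D_+\}=\frac12[b_1]+\frac12[b_2]$, since $V$ is non-toric. So $V$ is contractible and has exactly two singular points, both of order $2$. A model $V'$ of $\Lambda'$ cannot be elliptic. It cannot be hyperbolic either, for then $\chi(V')\ge2$. So it is parabolic over $\A^1$, and $\{D'_+\}$ has the same form as $\{D_+\}$. Hence $V'\cong V$ equivariantly.
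\end{proof}

\section{Balanced surfaces and their volume forms}

\begin{sit}\label{XP}
For a polynomial $P$ of degree $n\ge0$ with roots $\zeta_1,\ldots,\zeta_n\in\C^*$ let
$$
X_P=\{xy=P(\zeta)\}\subseteq\C^2\times\C^*,\qquad\Omega=\frac{dx}{x}\wedge\frac{d\zeta}{\zeta},
$$
with the action $(sx,s^{-1}y,\zeta)$. A balanced surface $V$ with $C=\C^*$ is of this form, where $\dv P=\Delta$. If $C=\A^1$, we may assume that $\{D_\pm\}=\frac12[2]+\frac12[-2]$. The normalized pullback of $V$ under $z=\zeta+\zeta^{-1}$ is then $X_P$, where $\dv P$ is the pullback of $\Delta$. So $V=X_P/\iota$ for an involution $\iota$ that commutes with the action, and the covering is unramified over $V_\reg$.

The singularities of $X_P$ are of type $A$. Hence $\Omega$ extends without zeros to the minimal resolution $M$. The circle acts freely on $M$ outside $n$ fixed points $q_i$, which lie over the $\zeta_i$, and $M/S^1$ is homotopy equivalent to $\C^*$. The Gysin sequence gives
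$$
H_2(M,\Z)\cong H_1(M/S^1,\{q_1,\ldots,q_n\};\Z),
$$
where a path corresponds to its preimage. A loop around $\zeta=0$ gives the class $T$ of a torus, and an arc from $q_i$ to $q_j$ gives a sphere of square $-2$. The class $T$ generates the kernel of the intersection form. The quotient by $T$ is the root lattice $\{\sum a_iq_i:\sum a_i=0\}$ with the form $-\sum a_i^2$. Integrating first along the orbits we find, for suitable orientations,
\begin{equation}\label{periods}
\int_T\Omega=4\pi^2,\qquad
\exp\Big(\frac1{2\pi i}\int_\alpha\Omega\Big)=\prod_j\zeta_j^{a_j}
\quad\mbox{for }\ \alpha\mapsto\sum_j a_jq_j .
\end{equation}
\end{sit}

We need to know that $\Omega$ is determined by the complex structure. On $X_1=\C^{*2}$ its invariance under complete algebraic vector fields is due to Anders\'en \cite{An}. For lack of a reference that covers biholomorphisms we give a full proof.

\begin{sit}\label{curves}
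Let $\rho=|x|^2+|y|^2+|\zeta|^2+|\zeta|^{-2}$, and let $\omega$ be a K\"ahler form on $M$ which is a constant multiple of $dd^c\rho$ outside a compact set. In a suitable unitary frame at a point we have $\Omega=c\,dw_1\wedge dw_2$ with $c>0$. If $g$ denotes the metric, the formula $\re\Omega=c\,g(I\cdot,\cdot)$ defines an almost complex structure $I$ on $M$. It is compatible with the symplectic form $\re\Omega$, induces the usual orientation, and has $c_1=0$. The $I$-complex tangent lines are the planes on which $\omega$ and $\im\Omega$ vanish. So the smooth $I$-holomorphic curves are the special Lagrangian surfaces.

We use Gromov's compactness theorem and monotonicity lemma \cite{Hu}, positivity of intersections and the adjunction formula \cite[Appendix E]{MS}, and the fact that a germ of an $I$-holomorphic curve is equivalent under a $C^1$-diffeomorphism to a germ of a complex plane curve \cite{MW}. We also use McLean's theorem: the special Lagrangian deformations of a compact special Lagrangian submanifold $L$ form a manifold of dimension $b_1(L)$. It holds without the assumption that the metric is Ricci-flat, see \cite{McL} and \cite[Section 8.4]{Jo}.
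\end{sit}

\begin{lem}\label{tori}
The embedded $I$-holomorphic tori of class $T$ cover a dense subset of $M$.
\end{lem}

\begin{proof}
Outside a compact set, $M$ is filled by the level sets of the proper map $(|x|^2-|y|^2,\log|\zeta|)$. These are special Lagrangian tori of class $T$. Since $T$ is orthogonal to every class, an irreducible curve of class $T$ meets no other compact irreducible $I$-holomorphic curve. In particular all compact irreducible curves other than these tori lie in one compact set, so Gromov's theorem applies.

Let $\Gamma$ be a compact irreducible curve with $\int_\Gamma\re\Omega\le4\pi^2$. By adjunction and \ref{XP}, either $\Gamma$ is an embedded sphere of square $-2$, or it has class $T$ and is an embedded torus or a singular sphere. We claim that only countably many of these curves are spheres. Those of square $-2$ are unique in their classes. The space of continuous maps $S^2\to M$ is second countable. So it suffices to show that a singular sphere $\Gamma$ meets, and hence equals, every sphere $\Gamma'$ of class $T$ whose parametrization is uniformly close to that of $\Gamma$.

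If two branches of $\Gamma$ pass through one point, their local intersection number is positive and persists when one of them is perturbed. Otherwise $\Gamma$ is, in a small ball, the cone over a nontrivial knot. Suppose that $\Gamma'$ misses this cone. Then a disc in $\Gamma'$ contracts, in the knot complement, a loop that runs once along the knot in a punctured tubular neighborhood. This is impossible, since the boundary torus of a nontrivial knot is incompressible. The claim follows.

Let $S$ be the union of these spheres. It has Hausdorff dimension at most $2$, so $M\setminus S$ is connected and dense. The union of the embedded tori of class $T$ is open. Indeed, each of them moves in a $2$-dimensional family of disjoint tori, and invariance of domain applies. By Gromov's theorem a limit point of this union lies on a curve $\Gamma$ as above, and $\Gamma$ is an embedded torus if the point is not in $S$. Hence the union contains $M\setminus S$.
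\end{proof}

\begin{prop}\label{vol}
Every biholomorphism $F:X_{P'}\to X_P$ satisfies $F^*\Omega=\pm\Omega'$.
\end{prop}

\begin{proof}
Write $F^*\Omega=J\Omega'$. As $F$ lifts to the minimal resolutions and sends $T'$ to $\pm T$, it is enough to show that $J$ is constant. Suppose that it is not. We equip the open set $\{x\ne0\}\cong\C^{*2}$ of $X_{P'}$ with the complete flat metric in the coordinates $\log x,\log\zeta$. By Liouville's theorem $H=|J|^{-1/2}$ has infimum $0$ there. For small $\varepsilon>0$, Ekeland's principle \cite{Ek} gives a point $q$ with
$$
H(q)\le\varepsilon^2\quad\mbox{and}\quad H\ge H(q)-\varepsilon\,{\rm dist}(q,\cdot).
$$
On the ball of radius $r=H(q)/\sqrt\varepsilon$ around $q$ we then have $|J/J(q)|\le(1-\sqrt\varepsilon)^{-2}$. Rescale the ball of radius $r/2$ to the closed unit ball ${\mathbb B}$ and compose with $F$. Note that $|J(q)|r^2=1/\varepsilon$. After a rotation, Montel's theorem and the maximum principle show that the resulting embeddings $f_\varepsilon:{\mathbb B}\to(X_P)_\reg$ satisfy
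\begin{equation}\label{ball}
4\varepsilon f_\varepsilon^*\Omega\to dw_1\wedge dw_2\qquad(\varepsilon\to0)
\end{equation}
with all derivatives. Since $r\to0$, our ball is convex in the coordinates $(x,\zeta)$, and so it is holomorphically convex in $X_{P'}$. Hence $f_\varepsilon({\mathbb B})$ is holomorphically convex in $X_P$.

It follows that there is a smooth plurisubharmonic function on $\C^2\times\C^*$ which vanishes near $f_\varepsilon({\mathbb B})$ and is strictly plurisubharmonic outside a prescribed neighborhood of it. Add a large multiple of this function to a cut-off of $|w|^2$. Then cut off far away and add a suitable convex function of $\rho$. This gives a strictly plurisubharmonic function $\psi$ on $X_P$ which equals $|w|^2$ on $f_\varepsilon({\mathbb B})$ and is an affine function of $\rho$ outside a compact set. Adding to $dd^c\psi$ a small closed $(1,1)$-form supported near the exceptional curves of $M$, we get a K\"ahler form as in \ref{curves} which is Euclidean on $f_\varepsilon({\mathbb B})$.

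By Lemma \ref{tori} some $I$-holomorphic torus $L$ of class $T$ meets $f_\varepsilon(\frac12{\mathbb B})$. By (\ref{ball}) the structures $f_\varepsilon^*I$ converge to a constant one. So by monotonicity the Euclidean area of $f_\varepsilon^{-1}(L)$ is bounded below independently of $\varepsilon$. Then (\ref{ball}) gives $4\pi^2=\int_L\re\Omega\ge{\rm const}/\varepsilon$, which is a contradiction.
\end{proof}

\begin{prop}\label{balanced}
On a balanced surface $V\not\cong\C^{*2}$ every effective holomorphic action $\Lambda'$ is equivalent to $\Lambda$.
\end{prop}

\begin{proof}
Let $V'$ be a model of $\Lambda'$. If Proposition \ref{first} applies to $V'$, we are done. By (\ref{pi1}) the group $\pi_1(V_\reg)$ is infinite. Moreover $V$ is not biholomorphic to $\C\times\C^*$, because $T\ne0$. This excludes the toric surfaces of elliptic or parabolic type. So we may assume that $V'$ is hyperbolic with $\chi'_\pm\ge0$. If $V'$ has a fixed point, the orbifold group in (\ref{pi1}) is infinite, and so $V'$ is balanced. If it has none, it is balanced by \ref{hyp}.

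Suppose that $\chi(V)=0$. Then $\Delta=\Delta'=0$ and $C\cong\A^1$. The group $\pi_1(V)$ is nonabelian, so $C'\cong\A^1$ as well, and the two DPD-presentations agree.

Suppose that $\chi(V)>0$. The quotient of $\pi_1(V_\reg)$ by its largest finite normal subgroup is $\Z$ if $C\cong\C^*$, and it is $\Z/2*\Z/2$ if $C\cong\A^1$. Thus $C\cong C'$. In the second case the covering $X_P\to V$ corresponds to the unique cyclic subgroup of index $2$. In both cases we get a biholomorphism $X_{P'}\to X_P$, which in the second case intertwines $\iota'$ and $\iota$. It induces an isometry of the root lattices, and such an isometry is a permutation up to sign. After renumbering, Proposition \ref{vol} and (\ref{periods}) give
$$
\zeta'_i=c\,\zeta_i^{\,e}\quad\mbox{for all } i,\qquad\mbox{where } c\in\C^*,\ e=\pm1 .
$$
For $C\cong\C^*$ this identifies $\Delta$ with $\Delta'$. For $C\cong\A^1$ the involutions permute the points $q_i$ and $q'_i$ by one and the same permutation $\tau$, because the symmetric group acts faithfully on the root lattice. Since $\zeta_i\zeta_{\tau(i)}=\zeta'_i\zeta'_{\tau(i)}=1$, we get $c=\pm1$. So $z\mapsto cz$ preserves $\{D_\pm\}$ and sends $\Delta$ to $\Delta'$. We conclude by \ref{dpd}.
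\end{proof}

\section{Exceptional surfaces}

\begin{sit}\label{family}
Let $V$ be exceptional with a mobile point $p$. After inverting the action if necessary and changing $z$ and $u$, we may assume that
$$
V=V(p):=\Spec\C[z]\big[D_+,\ \tfrac12[0]-\tfrac12[p]\big],
$$
where $\chi_+\ge0$, $D_+\le-\frac12[0]$ and $p\notin\Sigma:=\supp D_+$. The special points are $p$ and the points of $\Sigma$. We keep $D_+$ fixed and let $p$ vary.

Put $W=\Spec\C[z][D_+,\frac12[0]]$, $v=u^{-1}$ and $y=v^2/z$. Then
$$
W_-=\{v^2=zy\}\subseteq\A^3,\qquad C_-=\{y=0\}.
$$
In both $W$ and $W_-$ the set $\{v\ne0\}$ is the torus with coordinates $z,v$. For $a\in\C$ let
$$
Y=v^2-av-py,\qquad\mbox{so that}\qquad p/z=1-au-Yu^2 .
$$
This identifies the torus with the part $u\ne0$ of the surface
$$
\{(u,Y)\in\C^2:1-au-Yu^2\ne0\}.
$$
Gluing this surface to $W$ and to $W_-$, we obtain surfaces $V(p,a)$ and $S(p,a)$, respectively. They are separated, since the two charts are the preimages of the standard charts of $\PP^1$ under $v$. The gluing adds just the line $L=\{u=0\}$. Near the fiber $z=p$ the algebra of $V(p)$ is generated by $z$, $u$ and $(1-p/z)v^2$. Hence $V(p,0)=V(p)$.

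Suppose that a biholomorphism of $W$ is given near $(z,u)=(p,0)$ by holomorphic functions
\begin{equation}\label{ext}
z'=z+c(z)u+O(u^2),\qquad u'=e(z)u+O(u^2),\qquad e(p)\ne0 .
\end{equation}
Then it extends to a biholomorphism $V(p,a)\to V(p,a')$, where $a'=(a+c(p)/p)/e(p)$. Indeed, substituting $z=p/(1-au-Yu^2)$ gives $Y'=e(p)^{-2}Y+{\rm const}+O(u)$. The same holds for $W_-$ and $S(p,a)$. In particular this applies to the {\em twists}
$$
\theta_h:(z,u)\mapsto(z,e^{h(z)}u),\qquad h\in\C[z],
$$
which are biholomorphisms of $W$ and of $W_\pm$.
\end{sit}

\begin{lem}\label{a}
The surfaces $V(p,a)$, $a\in\C$, are all biholomorphic to $V(p)$.
\end{lem}

\begin{proof}
The twists identify all $V(p,a)$ with $a\ne0$. So it suffices to find a biholomorphism of $W$ as in (\ref{ext}) with $c(p)\ne0$. By normality, a biholomorphism of $(W_+,C_+)$ lifts to $W$ if it preserves the valuations $\nu_b$ for all $b\in\Sigma$ with $\Delta(b)>0$. Let $x$ generate the $\C[z]$-module of regular functions of weight $1$. By (\ref{val}),
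\begin{equation}\label{nux}
\nu_b(x)=\big(\Delta(b)+\{D_+(b)\}\big)\,\nu_b(z-b).
\end{equation}
We first define a biholomorphism $g_1$ of $W_+$.

If $\{D_+\}$ is supported in at most one point, call this point $b_1$, with $b_1=0$ if the support is empty. Then $W_+$ is toric, with monomials in $z-b_1$ and $x$. Let $g_1$ send $(z-b_1,x)$ to $(e^x(z-b_1),x)$. It multiplies each monomial by a unit and so preserves $\nu_{b_1}$.

If $\{D_+\}=\frac12[b_1]+\frac12[b_2]$, then $W_+=\{x^2=XQ(z)\}$ with $Q=(z-b_1)(z-b_2)$. Let $g_1$ be the time one map of the system
$$
\dot z=x,\qquad\dot x=XQ'(z)/2,\qquad\dot X=0,
$$
which is affine linear for fixed $X$. If $\Delta(b_i)>0$ then $\Delta(b_i)\ge1/2$, and (\ref{nux}) gives $\nu_{b_i}(z-b_i)\le\nu_{b_i}(x)\le\nu_{b_i}(X)$. The valuation ideals of $\nu_{b_i}$ are spanned by monomials in these three functions. So they are stable under the vector field, and $g_1$ preserves $\nu_{b_i}$.

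In both cases, near a point of $C_+$ other than the $b_i$, the map $g_1$ has the form $(z+c_1(z)x+O(x^2),\,x+O(x^2))$ with $c_1(z)\ne0$. Choose $h$ with $h(0)=0$ and $e^{h(p)}\ne1$. The commutator $g=\theta_h^{-1}g_1^{-1}\theta_hg_1$ preserves the $\nu_{b_i}$, and elsewhere along $C_+$ it has the form
$$
(z,x)\mapsto\big(z+c_1(z)(1-e^{h(z)})x+O(x^2),\ x+O(x^2)\big).
$$
At a remaining point $b\in\Sigma$ the valuation $\nu_b$ is monomial in the local coordinates $z-b$ and $x$. We have $\Delta(b)\ge1$ if $b\ne0$. If $b=0$, then $\Delta(b)\ge1/2$ and the coefficient of $x$ in the first component vanishes at $b$. By (\ref{nux}), $g$ preserves $\nu_b$ in either case. So $g$ lifts to $W$, and $c(p)\ne0$ because $x/u$ is a unit at $p$.
\end{proof}

\begin{prop}\label{mobile}
The surfaces $V(p)$, $p\in\C\setminus\Sigma$, are all biholomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{a} and the connectedness of $\C\setminus\Sigma$, it suffices to show that $V(p/\kappa,1)$ is biholomorphic to $V(p,1)$ for $\kappa$ near $1$. Let $S=S(p,1)$. Then
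$$
S\setminus C_-=\{(v,Y)\in\PP^1\times\C:v^2-v-Y\ne0\},
$$
and the Riccati field $\xi=(v^2-v-Y)\,\p/\p v$ is complete on this set. On $W_-$ it is given by
$$
\xi(z)=z+2v(p-z),\qquad\xi(v)=py,\qquad\xi(y)=-y+2vy .
$$
So it is regular on $S$ and restricts to $z\,\p/\p z$ on $C_-$. Hence $\xi$ is complete on $S$, and its flow preserves $C_-$. Let $\xi'$ be the image of $\xi$ under the involution $\Lambda_{-1}:v\mapsto-v$ of $W_-$. The field $\frac12(\xi+\xi')$ generates the automorphisms
$$
\mu_\kappa(z,v,y)=(\kappa z,v,y/\kappa)
$$
of $W_-$. Note that $\mu_\kappa$ extends to an isomorphism $S(p/\kappa,1)\to S$.

Near a point $b\in C_-$ with $b\in\Sigma$ and $\Delta(b)>0$, the morphism $W\to W_-$ is toric. It is a weighted blowup followed by the removal of the strict transform of $C_-$. This weighted blowup is the normalized blowup of an ideal ${\mathfrak a}_b$ of finite colength. The flow of $\xi$ moves the points $b$ as we wish, but it may distort the ideals ${\mathfrak a}_b$. We correct this as follows.

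Choose $N$ so large that the image of each ${\mathfrak a}_b$ under a biholomorphic germ depends only on the $N$-jet of the germ. Let $\cJ$ be the manifold of tuples $j=(j_b)$, where $j_b$ is the $N$-jet at $b$ of a local biholomorphism of $(W_-,C_-)$, and the targets of the $j_b$ are distinct and different from $p$. At the singular point $0$ of $W_-=\C^2/\{\pm1\}$ we use jets of odd maps of $\C^2$. For $j\in\cJ$ let $V_j$ be the normalized blowup of $S$ in the ideals $j_b({\mathfrak a}_b)$, with the strict transform of $C_-$ removed. If $j$ consists of the jets of $\mu_\kappa$, then $V_j\cong V(p/\kappa,1)$.

The biholomorphism class of $V_j$ does not change when $j$ is composed on the left with the flow of $\xi$. Nor does it change under composition with $\Lambda_{-1}$. Indeed, at the targets of $j$ this map has the same $N$-jets as a twist $\theta_h$ with $h(p)=0$, and such a twist is a biholomorphism of $(S,C_-)$. Hence the class of $V_j$ is constant along the local flows that $\lambda\xi$ and $\lambda\xi'$, $\lambda\in\C$, induce on $\cJ$. By the orbit theorem \cite{Sus}, the orbits of a family of smooth vector fields are immersed submanifolds to which these fields are tangent. The fields induced by $\lambda(\xi+\xi')$ are then tangent to the orbits as well, so their flows preserve the orbits. Thus for $\kappa$ near $1$ the jets of $\mu_\kappa$ lie in the orbit of the identity, as required.
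\end{proof}

\begin{prop}\label{two}
On a smooth exceptional surface $V$ with only two special points every effective holomorphic action $\Lambda'$ is equivalent to $\Lambda$.
\end{prop}

\begin{proof}
Consider first any smooth hyperbolic surface over $\A^1$ with exactly two special points, over which there are fixed points with weights $(a_1,-b_1)$ and $(a_2,-b_2)$. It retracts onto a sphere $\Gamma$ formed by circle orbits over an arc joining the special points. Two such spheres, over arcs with disjoint interiors, meet only at the fixed points. The local intersection numbers are the linking numbers $-a_ib_i$ of two orbits. Also, the degree of an equivariant line bundle on $\Gamma$ is, up to sign, the difference of its weights at the fixed points. Hence the numbers
$$
d=-\Gamma^2=a_1b_1+a_2b_2,\qquad k=|c_1\cdot\Gamma|=|a_1-b_1-a_2+b_2|
$$
are biholomorphic invariants.

Now let $V=V(p)$ with $\Sigma=\{0\}$, and let $V'$ be a model of $\Lambda'$. The fixed point over $p$ has weights $(1,-2)$. Over $0$ there is either a fixed point with weights $(m,-2)$, where $m$ is odd, or a double orbit. In the first case $\chi(V)=2$ and $\pi_1(V)=1$. In the second case $\chi(V)=1$ and $\pi_1(V)=\Z/2$. A smooth elliptic or parabolic surface is a line bundle over an affine curve, so in both cases $V'$ is hyperbolic. By Proposition \ref{first} we may assume that $\chi'_\pm\ge0$.

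In the first case $V$ has $d=2m+2$ and $k=m-1$, so that $d=2k+4$. By (\ref{pi1}), $V'$ is of the kind considered at the beginning. Since $\chi'_\pm\ge0$, its pairs $(a_i,b_i)$ are, up to order and inversion,
$$
(a,b),(1,1)\ \mbox{ with } a\ge b,\qquad (a,1),(1,b),\qquad\mbox{or}\qquad(m',2),(1,2).
$$
For the first two the equation $d=2k+4$ becomes $(a+2)(b-2)=-1$ and $a+b=0$, respectively. Both are impossible. For the third, the value of $d$ gives $m'=m$.

In the second case (\ref{pi1}) shows that $V'$ has base $\A^1$ and that its special fibers are one double orbit and one fiber with a fixed point, of weights $(a,-b)$ say. The universal covering of $V'$ is its normalized pullback under the double covering of $\A^1$ branched at the point below the double orbit. It is of the kind considered at the beginning, with $d=2ab$. Comparing with $V$ gives $ab=2$.

So in both cases the DPD-presentations of $V$ and $V'$ agree up to inversion.
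\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{hyp}, a hyperbolic surface satisfying the hypothesis has $\min(\chi_+,\chi_-)\le0$. So (a) follows from Propositions \ref{first} and \ref{balanced}, and (b) is Proposition \ref{two}. In (c) we have $V=V(p)$ with $|\Sigma|\ge2$. By Proposition \ref{mobile} each $V(p')$, $p'\notin\Sigma$, provides a holomorphic action on $V$. Equivalent actions have affinely equivalent sets of special points $\Sigma\cup\{p'\}$. An affine map is determined by its values on $\Sigma$, so each equivalence class occurs for only finitely many $p'$.
\end{proof}

\begin{rem}\label{open}
Among the surfaces of \cite[Theorem 3.3]{FZ3}, our theorem leaves undecided only the singular exceptional ones that have no mobile point or only two special points. Proposition \ref{mobile} uses the smoothness of the fixed point over $p$ to construct the deformation $V(p,a)$. We do not know whether a singular fixed point can be moved in the same way.
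\end{rem}

We finally record what the theorem says about the surfaces themselves.

\begin{cor}
Let $V$ be a rational surface as in Theorem \ref{main}. In cases {\em (a)} and {\em (b)}, every $\C^*$-surface biholomorphic to $V$ is algebraically isomorphic to $V$. In case {\em (c)}, there is a continuum of pairwise non-isomorphic $\C^*$-surfaces biholomorphic to $V$.
\end{cor}

\begin{proof}
In cases (a) and (b) the biholomorphism can be chosen equivariant up to inversion. In the elliptic case it then respects the spaces $A_k$ and is algebraic. In the other cases $C$ is rational and we apply \ref{dpd}. In case (c), two surfaces $V(p')$ that are isomorphic have equivalent actions by \cite[Theorem 3.3]{FZ3}. As we have seen, each class contains only finitely many of them.
\end{proof}

\begin{thebibliography}{FKZ$_2$}

\bibitem[An]{An} E.\ Anders\'en, {\em Complete vector fields on $(\C^*)^n$}, Proc.\ Amer.\ Math.\ Soc.\ 128 (2000), 1079--1085.

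\bibitem[AG]{AG} I.\ Arzhantsev, S.\ Gaifullin, {\em The automorphism group of a rigid affine variety}, Math.\ Nachr.\ 290 (2017), 662--671.

\bibitem[Be]{Be} J.\ Bertin, {\em Pinceaux de droites et automorphismes des surfaces affines}, J.\ Reine Angew.\ Math.\ 341 (1983), 32--53.

\bibitem[CJL]{CJL} T.\ Collins, A.\ Jacob, Y.-S.\ Lin, {\em Special Lagrangian submanifolds of log Calabi-Yau manifolds}, Duke Math.\ J.\ 170 (2021), 1291--1375.

\bibitem[DK]{DK} H.\ Derksen, F.\ Kutzschebauch, {\em Nonlinearizable holomorphic group actions}, Math.\ Ann.\ 311 (1998), 41--53.

\bibitem[Ek]{Ek} I.\ Ekeland, {\em On the variational principle}, J.\ Math.\ Anal.\ Appl.\ 47 (1974), 324--353.

\bibitem[FKZ$_1$]{FKZ1} H.\ Flenner, S.\ Kaliman, M.\ Zaidenberg, {\em Uniqueness of $\C^*$- and $\C_+$-actions on Gizatullin surfaces}, Transform.\ Groups 13 (2008), 305--354.

\bibitem[FKZ$_2$]{FKZ2} H.\ Flenner, S.\ Kaliman, M.\ Zaidenberg, {\em Smooth affine surfaces with non-unique $\C^*$-actions}, J.\ Algebraic Geom.\ 20 (2011), 329--398.

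\bibitem[FZ$_1$]{FZ1} H.\ Flenner, M.\ Zaidenberg, {\em Normal affine surfaces with $\C^*$-actions}, Osaka J.\ Math.\ 40 (2003), 981--1009.

\bibitem[FZ$_2$]{FZ2} H.\ Flenner, M.\ Zaidenberg, {\em Locally nilpotent derivations on affine surfaces with a $\C^*$-action}, Osaka J.\ Math.\ 42 (2005), 931--974.

\bibitem[FZ$_3$]{FZ3} H.\ Flenner, M.\ Zaidenberg, {\em On the uniqueness of $\C^*$-actions on affine surfaces}, Affine algebraic geometry, Contemp.\ Math.\ 369 (2005), 97--111; arXiv:math/0406239.

\bibitem[FM]{FM} G.\ Freudenburg, L.\ Moser-Jauslin, {\em Embeddings of Danielewski surfaces}, Math.\ Z.\ 245 (2003), 823--834.

\bibitem[Gut]{Gut} A.\ Gutwirth, {\em The action of an algebraic torus on the affine plane}, Trans.\ Amer.\ Math.\ Soc.\ 105 (1962), 407--414.

\bibitem[Hu]{Hu} C.\ Hummel, {\em Gromov's compactness theorem for pseudo-holomorphic curves}, Progr.\ Math.\ 151, Birkh\"auser, Basel, 1997.

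\bibitem[Jo]{Jo} D.\ Joyce, {\em Riemannian holonomy groups and calibrated geometry}, Oxford Univ.\ Press, 2007.

\bibitem[KKL]{KKL} S.\ Kaliman, F.\ Kutzschebauch, M.\ Leuenberger, {\em Complete algebraic vector fields on affine surfaces}, Internat.\ J.\ Math.\ 31 (2020); arXiv:1411.5484.

\bibitem[KL]{KL} F.\ Kutzschebauch, S.\ Lodin, {\em Holomorphic families of nonequivalent embeddings and of holomorphic group actions on affine space}, Duke Math.\ J.\ 162 (2013), 49--94.

\bibitem[LS]{LS} T.\ Lyons, D.\ Sullivan, {\em Function theory, random paths and covering spaces}, J.\ Differential Geom.\ 19 (1984), 299--323.

\bibitem[MS]{MS} D.\ McDuff, D.\ Salamon, {\em $J$-holomorphic curves and symplectic topology}, 2nd ed., Amer.\ Math.\ Soc., 2012.

\bibitem[McL]{McL} R.\ McLean, {\em Deformations of calibrated submanifolds}, Comm.\ Anal.\ Geom.\ 6 (1998), 705--747.

\bibitem[MW]{MW} M.\ Micallef, B.\ White, {\em The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann.\ of Math.\ 141 (1995), 35--85.

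\bibitem[Pe]{Pe} A.\ Perepechko, {\em Neutral components of automorphism groups of (semi)rigid affine varieties}, arXiv:2609.10401.

\bibitem[PR]{PR} A.\ Perepechko, A.\ Regeta, {\em When is the automorphism group of an affine variety nested?}, Transform.\ Groups 28 (2023), 401--412.

\bibitem[Sn]{Sn} D.\ Snow, {\em Reductive group actions on Stein spaces}, Math.\ Ann.\ 259 (1982), 79--97.

\bibitem[Sus]{Sus} H.\ Sussmann, {\em Orbits of families of vector fields and integrability of distributions}, Trans.\ Amer.\ Math.\ Soc.\ 180 (1973), 171--188.

\bibitem[Suz]{Suz} M.\ Suzuki, {\em Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 10 (1977), 517--546.

\end{thebibliography}
\end{document}
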